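\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheoremstyle{example}{\topsep}{\topsep}{}{}{\bfseries}{.}{4pt}{\thmname{#1}\thmnumber{ #2}\thmnote{ #3}}
\theoremstyle{example}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\col}{col}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\orb}{/\!\!/}

\title{Finitely presented action operads and iterated loop spaces}
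\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braided and symmetric monoidal categories are specified by one natural isomorphism and a few axioms, and they model double and infinite loop spaces. We show that for every $n\ge 4$ there is a kind of monoidal category, specified by finitely many natural isomorphisms and finitely many axioms, that models $n$-fold loop spaces. It comes from a finitely presented action operad $\Lambda_n$ whose classifying operad has the little $n$-cubes operad as its plus construction. Part I gives a criterion for finite presentability and a way to divide an operad by a group action. Part II builds $\Lambda_n$ from cube complexes and Thompson's group $V$.
\end{abstract}

\tableofcontents

\section{Introduction}

Operads entered homotopy theory as a device for recognizing iterated loop spaces \cite{May}. For three values of $n$, the operad that recognizes $n$-fold loop spaces can be assembled from a sequence of discrete groups. The trivial groups give $n=1$, the braid groups give $n=2$ \cite{Fie}, and the symmetric groups give $n=\infty$ \cite{BE}. Each of these operads also has a short categorical description. Its algebras in categories are the strict monoidal, braided strict monoidal, or permutative categories, and after group completion these account for all loop spaces of the corresponding kind \cite{Tho95,FSV}.

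Sequences of groups that can play this role were axiomatized by Wahl \cite{Wahl} and Zhang \cite{Zhang}, and are called \emph{action operads} by Corner and Gurski \cite{CG}. An action operad $\Lambda$ determines a notion of $\Lambda$-monoidal category. Corner and Gurski define presentations of action operads and show that a presentation of $\Lambda$ is an axiomatization of $\Lambda$-monoidal categories: generators are natural isomorphisms between tensor products, and relations are commutative diagrams. A finitely presented action operad is thus a kind of monoidal category that admits a finite definition.

\subsection*{The missing values of $n$}

It is natural to ask whether such a definition exists for $2<n<\infty$, and the evidence has pointed the other way. Joyal and Street \cite{JS} showed that a second compatible tensor product amounts to a braiding and a third to a symmetry. Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} reached the intermediate values of $n$ by using $n$ tensor products and non-invertible interchange maps. Batanin \cite[Section 1]{Bat} asks whether higher analogues of the braid groups can detect $n$-fold loop spaces. He answers in the negative under additional assumptions, and replaces groups by $n$-operads. The obstruction is that an operad built from groups is aspherical, while the space $\Conf_k(\mathbb{R}^n)$ of ordered configurations is not aspherical for $n\geq 3$ and $k\ge2$.

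Loop spaces, however, do not distinguish an operad from its plus construction. We use this freedom to obtain a positive answer, with a finite presentation, for every $n\ge4$.

\subsection*{Methods and earlier work}

Every connected space is a plus construction of an aspherical one \cite{KT,BDH}, which can be taken to be a nonpositively curved cube complex \cite{Leary}. These theorems cannot be applied termwise to an operad. A procedure compatible with products would take connected monoids to connected aspherical monoids, whose fundamental groups are abelian. The known constructions also add new generators for simplices of every dimension, whereas we need generators and relations of bounded arity.

We start instead from a poset model of the little cubes operad, in the style of Berger \cite{Berger}. Over each point of this model we place a connected cube complex, and we pass to locally constant functions on the Cantor set. Thompson's group $V$ then kills the homology of these complexes, by the acyclicity of labelled Thompson groups \cite{PW,Li,SzW}. Next we divide the resulting operad by $V$. This step is modelled on the description of the cactus operad as a homotopy quotient \cite{KW} and on the asphericity of real blow-ups \cite{DJS}. Finally, Bestvina--Brady Morse theory \cite{BB}, with a variant of a connectivity lemma of Belk and Forrest \cite{BF}, bounds the arity of the generators and relations.

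\subsection*{Overview and main results}

Write $\G_\Lambda$ for the classifying operad of $\Lambda$, recalled in Section~\ref{sec:aop}. It satisfies $\G_\Lambda(k)/\Sigma_k=B\Lambda(k)$.

\begin{mainthm}\label{thm:A}
For every $n\ge4$ there is a finitely presented action operad $\Lambda_n$ and a chain of operad maps from $\G_{\Lambda_n}$ to the little $n$-cubes operad $\mathcal{C}_n$, in which one map points towards $\mathcal{C}_n$ and is acyclic, and the others are weak equivalences. In particular,
\[
B\Lambda_n(k)^+\simeq \Conf_k(\mathbb{R}^n)/\Sigma_k
\]
for all $k$, where the plus construction kills the kernel of $\Lambda_n(k)\to\Sigma_k$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $n\ge4$.
\begin{enumerate}
\item The category of $\Lambda_n$-monoidal categories, localized at the functors that become weak equivalences after group completion, is equivalent to the homotopy category of $n$-fold loop spaces.
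\item For every connected pointed space $X$ there is a natural weak homotopy equivalence
\[
\Big(\coprod_{k} E\Lambda_n(k)\times_{\Lambda_n(k)}X^k\Big)\Big/\!\sim\;\;\simeq\;\Omega^n\Sigma^nX,
\]
where $\sim$ deletes coordinates equal to the base point.
\end{enumerate}
\end{mainthm}

Our proof of finite presentability does not cover $n=3$, which we leave open; see Remark~\ref{rem:three}.

Part I concerns operads in general.
\begin{itemize}
\item Section~\ref{sec:aop} recalls action operads and their relation to aspherical operads.
\item Section~\ref{sec:bounded} reduces finite presentability to a homotopical property that we call boundedness (Theorem~\ref{thm:criterion}).
\item Section~\ref{sec:orbits} shows that dividing an operad by a group preserves asphericity and boundedness, and computes the effect on homology (Theorem~\ref{thm:orbits}).
\end{itemize}

Part II treats the little cubes.
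\begin{itemize}
\item Section~\ref{sec:background} collects background on cube complexes, Thompson's group, and a poset model for $\mathcal{C}_n$.
\item Section~\ref{sec:D} constructs an aspherical operad $D$ with an action of $V$.
\item Section~\ref{sec:Dbounded} proves that $D$ is bounded (Theorem~\ref{thm:Dbounded}).
\item Section~\ref{sec:loops} proves Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{itemize}

\section{Notation and Conventions}

\begin{conv}[(Spaces)]
A space is a simplicial set. We identify posets and groupoids with their nerves, and pass between simplicial sets and topological spaces when convenient. Connected spaces are nonempty. A space is \emph{aspherical} if its homotopy groups vanish above degree one at every base point. For a group $G$, we let $EG$ be the simplicial group with $p$-simplices $G^{p+1}$, and put $BG=EG/G$ and $X_{hG}=EG\times_G X$.
\end{conv}

\begin{Defi}[(1-equivalences and acyclic maps)]
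A map is a \emph{1-equivalence} if it induces an equivalence of fundamental groupoids $\Pi_1$. It is \emph{acyclic} if it induces an isomorphism in homology for every local system on its target, or equivalently if its homotopy fibres have the homology of a point. Both classes are closed under composition, finite products, and homotopy colimits.
\end{Defi}

\begin{conv}[(Diagrams on cell complexes)]\label{conv:cells}
Let $F$ be a contravariant functor on the nonempty cells of a simplicial or cube complex $Z$. Then $\hocolim_Z F$ is built by attaching $y\times F(y)$ along $\partial y\times F(y)$ for each cell $y$. Its fundamental groupoid therefore depends only on the cells of dimension at most two, and is generated over the cells of dimension at most one.
\end{conv}

\begin{lem}\label{lem:products}
Let $A_i\subseteq B_i$ be finitely many pairs with $B_i$ connected and $A_i$ nonempty, and let $j\ge2$. Consider the subproducts of $\prod B_i$ in which all but at most $j$ factors are $A_i$. The inclusion of their union is a 1-equivalence.
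\end{lem}
\begin{proof}
Up to homotopy, $B_i$ is obtained from $A_i$ by attaching cells of positive dimension. The product is then obtained from the union by attaching cells of dimension greater than $j$.
\end{proof}

\begin{Defi}[(Reduced operads)]
Operads are symmetric and indexed by finite sets, and properties of spaces or maps are applied to them termwise. An operad $O$ is \emph{reduced} if $O(I)$ is a point for $|I|\le1$. Inserting the nullary operation then gives restriction maps $x\mapsto x|_J$ from $O(I)$ to $O(J)$, for $J\subseteq I$. The reduced operad $\Ass$ consists of the sets of linear orders.
\end{Defi}

\begin{nota}[(Nested families)]
A \emph{nested family} on $I$ is a set $T$ of subsets $S\subset I$ with $2\le|S|<|I|$, any two of which are disjoint or comparable. It is the set of internal edges of a rooted tree with leaves $I$ whose vertices have at least two inputs. We write
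\[
O[T]=\prod_{v}O(\mathrm{in}(v)),
\]
where $v$ runs over the vertices of that tree, so that $O[\emptyset]=O(I)$. Composition gives maps $O[T]\to O[T']$ for $T'\subseteq T$.

Write $I/S$ for $I$ with $S$ collapsed to a point. If $O$ is reduced, $x\in O(I/S)$, $x'\in O(S)$ and $s\in S$, then
\begin{equation}\label{eq:retract}
(x\circ_S x')|_{(I\setminus S)\cup\{s\}}=x,\qquad (x\circ_S x')|_S=x'.
\end{equation}
So the composition maps of a reduced operad have left inverses.
\end{nota}

\section*{Part I: Operads and Finite Presentations}
\addcontentsline{toc}{section}{Part I: Operads and Finite Presentations}

\section{Background: Action Operads}\label{sec:aop}

This section fixes the dictionary between action operads and aspherical operads. It is essentially contained in \cite{Wahl,Zhang}.

\begin{Defi}[(Action operad {\cite[Section 4]{CG}})]
An \emph{action operad} is a non-symmetric operad $(\Lambda,\mu)$ whose terms are groups, with homomorphisms $\pi\colon\Lambda(k)\to\Sigma_k$ forming a map of operads, such that
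\[
\mu(g';f'_1,\dots,f'_k)\,\mu(g;f_1,\dots,f_k)=\mu(g'g;f'_{g(1)}f_1,\dots,f'_{g(k)}f_k).
\]
Here $g(i)$ means $\pi(g)(i)$. With $e_k$ the identity of $\Lambda(k)$, we write
\[
\beta(f_1,\dots,f_k)=\mu(e_k;f_1,\dots,f_k),\qquad \delta_{k_1,\dots,k_j}(g)=\mu(g;e_{k_1},\dots,e_{k_j}).
\]
We call $\Lambda$ \emph{finitely presented} if it has a presentation in the sense of \cite[Section 7]{CG} with finitely many generators and relations.
\end{Defi}

\begin{Defi}[(Classifying operad)]
The groupoid $\G_\Lambda(k)$ has objects $\Sigma_k$, and one morphism $\sigma\to\pi(g)\sigma$ for each $g\in\Lambda(k)$. These groupoids form a $\Sigma$-free operad with object operad $\Ass$, namely the symmetrization of the $\Lambda$-operad $E\Lambda$. Its strict algebras in categories are the \emph{$\Lambda$-monoidal categories} \cite[Sections 8 and 12]{CG}.
\end{Defi}

\begin{prop}\label{prop:dictionary}
Let $K$ be a reduced, $\Sigma$-free, connected, aspherical operad with a map $\Ass\to K$. Then there is an action operad $\Lambda$, with $\Lambda(0)$ and $\Lambda(1)$ trivial, and there are weak equivalences of operads $K\to\Pi_1K\leftarrow\G_\Lambda$.
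\end{prop}
\begin{proof}
The functor $\Pi_1$ preserves finite products, so $\Pi_1K$ is an operad. Let $\G$ be its full suboperad on the vertices of $\Ass$. The maps $K\to\Pi_1K\leftarrow\G$ are weak equivalences.

Let $\Lambda(k)$ be the set of morphisms of $\G(k)$ whose source is the identity permutation, and let $\pi(g)$ be the target of $g$. These sets are closed under operadic composition, and they are groups under $g'g=(g'\cdot\pi(g))\circ g$, where the dot is the action of $\Sigma_k$. The action operad axiom follows from the equivariance and functoriality of composition in $\G$. Every morphism of $\G(k)$ is uniquely of the form $g\cdot\sigma$, so $\G\cong\G_\Lambda$.
\end{proof}

\section{Bounded Operads}\label{sec:bounded}

A finite presentation says that nothing new happens in large arity. We now express this in a homotopy invariant way.

\begin{Defi}[(Bounded operad)]
For a reduced operad $O$, put
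\[
\partial O(I)=\hocolim_{T\neq\emptyset}O[T],
\]
where $T$ runs over the nonempty nested families on $I$. We call $O$ \emph{bounded} if composition $\partial O(I)\to O(I)$ is a 1-equivalence for all sufficiently large $I$.
\end{Defi}

\begin{thm}\label{thm:criterion}
In Proposition~\ref{prop:dictionary}, suppose that $K$ is bounded and that every $\pi_1K(k)$ is finitely presented. Then $\Lambda$ is a finitely presented action operad.
\end{thm}
\begin{proof}
The group $\Lambda(k)$ is an extension of $\Sigma_k$ by $\pi_1K(k)$, so it is finitely presented. Choose $N\ge3$ such that $\partial K(k)\to K(k)$ is a 1-equivalence for $k>N$. Let $\Lambda'$ be the action operad with the following finite presentation.
\begin{itemize}
\item The generators are those of finite presentations of the groups $\Lambda(k)$, for $2\le k\le N$.
\item The relations are those of these groups, together with one further relation for each expression
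\begin{equation}\label{eq:cabled}
\beta\big(e_a,\delta_{k_1,\dots,k_j}(g),e_b\big)
\end{equation}
of arity $k\le N$, where $g$ is a generator and $a,b,k_i\ge0$. It equates the expression with a word in the generators of $\Lambda(k)$ having the same value in $\Lambda$.
\end{itemize}
There is an evident map $\Lambda'\to\Lambda$. The subgroups generated by the elements \eqref{eq:cabled} are closed under $\beta$ and $\delta$, by the action operad axiom and associativity. So these elements generate every $\Lambda'(k)$. For $k\le N$ it follows that the homomorphism $\Lambda(k)\to\Lambda'(k)$ given by the presentation is onto. It is a section of $\Lambda'(k)\to\Lambda(k)$, so both are isomorphisms.

Let $k>N$, write $\G'=\G_{\Lambda'}$ and $\G=\G_\Lambda$, and assume that $\G'\to\G$ is an isomorphism in arities less than $k$. The composite
\[
\partial\G(k)\cong\partial\G'(k)\longrightarrow\G'(k)\longrightarrow\G(k)
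\]
is a 1-equivalence. It suffices to show that the first arrow is full and essentially surjective on $\Pi_1$, since the second is then an equivalence that is bijective on objects.

In an element \eqref{eq:cabled} of arity $k$, first perform the deletions corresponding to $k_i=0$. What remains is a composite of an element of arity at most $N$ with identities of positive arity. So it is an identity or lies in the image of some $\G'[\{S\}]$. Hence every morphism of $\G'(k)$ is a composite of morphisms that lift to $\partial\G'(k)$.

An object of $\G'(k)$ is a linear order, and its lifts to $\partial\G'(k)$ are indexed by the nonempty nested families of intervals. These form a connected complex because $k\ge4$. So any two lifts are joined by a path lying over an identity, and the lifted morphisms can be concatenated.
\end{proof}

\section{Dividing an Operad by a Group}\label{sec:orbits}

Let a group $G$ act on a reduced operad $D$ by operad automorphisms. The spaces $D(I)_{hG}$ do not form an operad, because two operations can be composed only when they lie over the same simplex of $BG$. This section studies the operad that they generate.

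\begin{Defi}[(The orbit operad)]
For $b\in BG_p$, let $D_b$ be the fibre of $EG_p\times_G D\to BG_p$ over $b$. It is an operad isomorphic to $D$. Let $K^{(p)}$ be the coproduct of the $D_b$ in reduced operads. The \emph{orbit operad} $K=D\orb G$ is the diagonal of the simplicial object $p\mapsto K^{(p)}$.

Explicitly, a $p$-simplex of $K(I)$ is a nested family on $I$ together with a $p$-simplex of $D(\mathrm{in}(v))_{hG}$ at each vertex $v$ of its tree. The image of this simplex in $BG$ is the \emph{label} of $v$, and adjacent vertices must have different labels. Composition, restriction and the simplicial operators are computed by grafting, pruning or acting on the decorations, and then composing adjacent vertices with equal labels. The summand at the base point of $BG$ gives a map $D\to K$.
\end{Defi}

We use the following form of Whitehead's theorem on graphs of spaces \cite{ScW}. If two $\pi_1$-injective maps between aspherical spaces have the same source, then their homotopy pushout is aspherical and both targets map into it $\pi_1$-injectively.

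\begin{thm}\label{thm:orbits}
Let $K=D\orb G$.
\begin{enumerate}
\item If $D$ is aspherical, then so is $K$.
\item Let $D\to C$ be a $G$-invariant map to a connected reduced operad. Suppose that, for every nested family $T$, the map $D[T]_{hG}\to C[T]$ is acyclic and $\pi_1(D[T]_{hG})$ is finitely presented. Then the induced map $K\to C$ is acyclic and every $\pi_1K(I)$ is finitely presented.
\item If $D$ is bounded, then so is $K$.
\end{enumerate}
\end{thm}
\begin{proof}
We first set up a filtration. Regard a simplex of $K[T]$ as a decorated tree obtained by grafting along the edges of $T$ without composing. Let $\F$ be a set of subsets $S\notin T$ for which $T\cup\{S\}$ is nested. Define $K^T_\F\subseteq K[T]$ by two conditions: the two ends of each edge in $T$ have the same label, and every other internal edge belongs to $\F$. Then $K^T_\emptyset=D[T]_{hG}$, and $K^\emptyset_\F=K(I)$ when $\F$ is as large as possible.

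Fix $S\in\F$, and let $\F'$ consist of the other members of $\F$ that are disjoint from or comparable with $S$. Cutting at $S$ divides $T$ and $\F'$ into families on $I/S$ and on $S$. Let $A$ and $B$ be the corresponding spaces of the form just defined. The labels at the two ends of the edge $S$ give maps $A\to BG\leftarrow B$, and composition along $S$ gives a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
K^{T\cup\{S\}}_{\F'}=A\times_{BG}B \ar[r]\ar[d,hook] & K^T_{\F\setminus\{S\}}\ar[d,hook]\\
A\times B\ar[r] & K^T_\F .
\end{tikzcd}
\end{equation}
The lower map is a bijection from the pairs with different labels at $S$ to the trees that contain the edge $S$. So the square is a pushout and a homotopy pushout.

(1) Take $T=\emptyset$. We show, by induction on $|I|$ and then on $|\F|$, that $K^\emptyset_\F$ is aspherical and that each inclusion $K^\emptyset_{\F\setminus\{S\}}\to K^\emptyset_\F$ is $\pi_1$-injective. The space $K^\emptyset_\emptyset=D(I)_{hG}$ is aspherical. By induction, $A\times B$ is aspherical and maps $\pi_1$-injectively into $K(I/S)\times K(S)$.

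Let $\tilde A$ and $\tilde B$ be the pullbacks of $A$ and $B$ along $EG\to BG$. The simplicial group $EG$ acts on $B$ by acting on all decorations, and the root label $B\to BG$ is equivariant. Hence $\tilde B\cong EG\times B'$ over $EG$, where $B'$ is the fibre of $B\to BG$. The inclusion $\tilde A\times_{EG}\tilde B\to\tilde A\times\tilde B$ is therefore a weak equivalence. The left map of \eqref{eq:square} factors as
\[
A\times_{BG}B\longrightarrow(\tilde A\times\tilde B)/G\longrightarrow A\times B,
\]
a weak equivalence followed by a covering. So it is $\pi_1$-injective with aspherical source.

By \eqref{eq:retract}, following the top map of \eqref{eq:square} by restriction $K(I)\to K(I/S)\times K(S)$ gives the inclusion of $A\times_{BG}B$. This is $\pi_1$-injective, so the top map is too. Whitehead's theorem completes the induction.

(2) We show by the same induction, now for all $T$, that $K^T_\F\to C[T]$ is acyclic and that $\pi_1K^T_\F$ is finitely presented. The case $\F=\emptyset$ is the hypothesis. By induction, the span defining the pushout \eqref{eq:square} maps acyclically to the span
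\[
C[T\cup\{S\}]\xleftarrow{\ =\ }C[T\cup\{S\}]\longrightarrow C[T],
\]
whose homotopy pushout is $C[T]$. This proves acyclicity. In particular all four spaces are connected, and van Kampen's theorem gives finite presentability.

(3) The construction $\partial$ commutes with diagonals, so it suffices to show that $\partial K^{(p)}(I)\to K^{(p)}(I)$ is a 1-equivalence whenever $\partial D(I)\to D(I)$ is. The space $K^{(p)}(I)$ is a disjoint union of copies of $D[T_0]$, one for each nested family $T_0$ and each admissible choice of labels. Over such a copy our map is
\[
\hocolim_{T}D[T\cup T_0]\longrightarrow D[T_0],
\]
where $T$ is nonempty and $T\cup T_0$ is nested. For $T_0=\emptyset$ this is $\partial D(I)\to D(I)$. For $T_0\ne\emptyset$, the inclusions $T\subseteq T\cup T_0$ deform the homotopy colimit onto the part with $T\supseteq T_0$. That poset has least element $T_0$, so the map is a weak equivalence.
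\end{proof}

\section*{Part II: The Little Cubes}
\addcontentsline{toc}{section}{Part II: The Little Cubes}

\section{Background: Cube Complexes, Thompson's Group, and Partial Orders}\label{sec:background}

We recall two results from geometric group theory and describe our model for $\mathcal{C}_n$. A cube complex is identified with its poset of nonempty cubes.

\begin{thm}[Gromov; see {\cite[II.5.20]{BH}}]\label{thm:gromov}
A finite cube complex whose vertex links are flag simplicial complexes is aspherical.
\end{thm}

\begin{nota}[(Cantor powers)]
Let $\Ca$ be the Cantor set, with its action of Thompson's group $V$. For a group or poset $A$, we write $A^\Ca$ for the group or poset of locally constant functions $\Ca\to A$. It is the directed union of the finite powers $A^\rho$, where $\rho$ runs over the partitions of $\Ca$ into clopen sets.
\end{nota}

\begin{thm}[\cite{PW,WWZZ}]\label{thm:thompson}
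For every group $H$, the labelled Thompson group $H^\Ca\rtimes V$ has the integral homology of a point. It is finitely presented if $H$ is.
\end{thm}

The first assertion is due to Palmer and Wu \cite{PW}, building on Li \cite{Li}, and the second is part of \cite{WWZZ}. If $A$ is a finite connected aspherical complex, then $(A^\Ca)_{hV}$ is a classifying space for $(\pi_1A)^\Ca\rtimes V$. So it has the homology of a point and a finitely presented fundamental group.

From now on we fix $n\ge2$ and call the elements of $\{1,\dots,n\}$ \emph{colours}.

\begin{Defi}[(The operad $\cP$)]
For an $n$-tuple $\lambda=(P_1,\dots,P_n)$ of strict partial orders on $I$, let $\col_{ij}(\lambda)$ be the set of colours $c$ such that $i$ and $j$ are comparable in $P_c$. Let $\cP(I)$ be the set of $\lambda$ such that $\col_{ij}(\lambda)\ne\emptyset$ for all $i\neq j$, ordered by reverse inclusion. Substitution of partial orders makes $\cP$ a reduced operad. It is $\Sigma$-free, since an automorphism of a finite poset never moves a point to a comparable one.
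\end{Defi}

The next argument follows \cite{Berger,BFSV}.

\begin{prop}\label{prop:P}
There are weak equivalences of $\Sigma$-free operads $\cP\leftarrow U\to\mathcal{C}_n$, where $U(\emptyset)$ is a point.
\end{prop}
\begin{proof}
A configuration $u$ of little cubes defines $\lambda(u)\in\cP(I)$, in which $i$ precedes $j$ in colour $c$ if the $c$th side of cube $i$ ends no later than the $c$th side of cube $j$ begins. Put $U_\lambda=\{u:\lambda(u)\supseteq\lambda\}$. This set is nonempty and is defined by linear inequalities, so it is convex.

The $U_\lambda$ form a finite closed polyhedral cover of $\mathcal{C}_n(I)$. A nonempty intersection $U_\lambda\cap U_{\lambda'}$ equals $U_{\lambda''}$, where $\lambda''$ is the transitive closure of $\lambda\cup\lambda'$. Hence $U(I)=\hocolim_\lambda U_\lambda$ maps by weak equivalences to both $\cP(I)$ and $\mathcal{C}_n(I)$. Composition of little cubes carries $U_\lambda\times U_{\lambda'}$ into $U_{\lambda\circ\lambda'}$, so $U$ is an operad and both maps are operad maps.
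\end{proof}

\section{An Aspherical Operad with an Action of $V$}\label{sec:D}

This section constructs the operad to which we apply Theorem~\ref{thm:orbits}. Its first ingredient is the cube complex that describes an involutive natural isomorphism $x\otimes y\cong y\otimes x$ subject to no further axioms.

\begin{Defi}[(The operad $Y$)]
A \emph{site} in a linear order on $I$ is an unordered pair $\{A,B\}$ of disjoint, adjacent, nonempty intervals, called its \emph{blocks}. Exchanging the blocks gives another linear order. Two sites are \emph{compatible} if the unions of their blocks are disjoint, or if one of these unions lies in a block of the other site.

The exchanges at $j$ pairwise compatible sites commute and produce $2^j$ distinct linear orders, which we take as the vertices of a $j$-cube. These cubes form a cube complex $Y(I)$ with vertex set $\Ass(I)$, and its links are flag by construction.

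The posets $Y(I)$ form a reduced operad. Composition substitutes the linear orders and keeps the sites of both factors. Restriction to $J$ intersects blocks with $J$ and discards the sites having an empty block.
\end{Defi}

For a cube $y$, let $P(y)$ be the intersection of the linear orders at its vertices. Two points are incomparable in $P(y)$ exactly when they lie in the two different blocks of one site of $y$. The map $P$ commutes with composition and restriction.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item For a partial order $P$, the cubes $y$ with $P(y)\supseteq P$ form a connected aspherical subcomplex $Y_P$.
\item Composition identifies $Y[T]$ with the full subcomplex of $Y(I)$ on the linear orders in which every member of $T$ is an interval.
\end{enumerate}
\end{lem}
\begin{proof}
The vertices of $Y_P$ are the linear extensions of $P$, and these are connected by transpositions of consecutive points. A cube at such a vertex lies in $Y_P$ exactly when each of its edges there does. So the links are flag and Theorem~\ref{thm:gromov} applies.

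For (2), a set $S$ that is an interval both before and after an exchange at $\{A,B\}$ must contain $A\cup B$, lie in one block, or miss both blocks. The site therefore comes from $S$ or from $I/S$.
\end{proof}

\begin{Defi}[(The operad $D$)]
For a set $C$ of colours, let $W(C)$ be the complete graph on $C$. Its cells are the subsets of $C$ with one or two elements. Write $W=W(\{1,\dots,n\})$, and let
\[
E(I)=Y(I)^n\times\prod_{\{i,j\}\subseteq I}W,
\]
where the product is over two-element subsets. This is a reduced operad. In a composite along $S$, a pair $\{i,j\}$ with $i\in S$ and $j\notin S$ receives the cell that the outer factor assigns to its image in $I/S$.

Write an element of $E(I)^\Ca$ as $(y,w)$, and put
\[
\phi(y)=\Big(\bigcap_{\xi\in\Ca}P(y_c(\xi))\Big)_{1\le c\le n},\qquad \col_{ij}(y)=\col_{ij}(\phi(y)).
\]
Define
\[
D(I)=\big\{(y,w)\in E(I)^\Ca\;:\;w_{ij}\in W(\col_{ij}(y))^\Ca\text{ for all }i\ne j\big\}.
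\]
Then $D$ is a reduced suboperad of $E^\Ca$ on which $V$ acts, and $\phi\colon D\to\cP$ is a $V$-invariant map of operads. There is a map $\Ass\to D$ that sends a linear order $L$ to the constant function with every $y_c$ equal to $L$ and every $w_{ij}$ equal to $\{1\}$.
\end{Defi}

Informally, $w_{ij}$ names colours that separate $i$ from $j$, and a colour may be named only if all its linear orders agree on that pair.

\begin{prop}\label{prop:Dasph}
The operad $D$ is aspherical.
\end{prop}
\begin{proof}
The poset $D(I)$ is the directed union of its intersections with the powers $E(I)^\rho$. Each intersection is a subcomplex of the cube complex $E(I)^\rho$, which has flag links. We check that the subcomplex has flag links too.

Consider a cube of $E(I)^\rho$ with a chosen vertex. It fails to lie in $D(I)$ exactly when, for some $i,j,c$, the colour $c$ occurs in $w_{ij}$ but not in $\col_{ij}(y)$. The occurrence of $c$ in $w_{ij}$ is already visible at the vertex or on one edge at the vertex. The same is true of the absence of $c$ from $\col_{ij}(y)$. So any failure is visible on a face of dimension at most two containing the vertex. Theorem~\ref{thm:gromov} now applies.
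\end{proof}

\begin{nota}[(The standard cover)]\label{nota:cover}
For $\lambda=(P_c)\in\cP(I)$, put
\[
D^\lambda=\Big(\prod_cY_{P_c}\times\prod_{\{i,j\}}W(\col_{ij}(\lambda))\Big)^\Ca\subseteq D(I).
\]
For $\lambda\in\cP[T]$, let $D^\lambda\subseteq D[T]$ be the product of these over the vertices of the tree. The $D^\lambda$ are $V$-invariant and closed under passing to smaller elements. They cover $D[T]$, since $(y,w)\in D^{\phi(y)}$.

A nonempty intersection of them is the Cantor power of a finite product of complexes $Y_P$ and nonempty graphs $W(C)$. Such a product is connected and aspherical.
\end{nota}

\begin{prop}\label{prop:Dacyclic}
For every nested family $T$, the map $D[T]_{hV}\to\cP[T]$ is acyclic and $\pi_1(D[T]_{hV})$ is finitely presented.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:thompson}, the homotopy orbit space of a nonempty intersection in the standard cover has the homology of a point and a finitely presented fundamental group. The cover is finite, so the second assertion follows from van Kampen's theorem.

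For the first, let $D_\lambda=\{(y,w):\phi(y)\supseteq\lambda\}$. These are the comma posets of $\phi$, so $D[T]\simeq\hocolim_\lambda D_\lambda$, equivariantly and over $\cP[T]$. It therefore suffices to show that $(D_\lambda)_{hV}$ has the homology of a point.

Now $D_\lambda$ is the union of the $D^\nu$ with $\nu\supseteq\lambda$. If some of these have nonempty intersection, then that intersection also meets $D^\lambda$. Indeed, adding $\lambda$ puts no new condition on $y$, and $\col_{ij}(\lambda)$ is a nonempty subset of every $\col_{ij}(\nu)$. So the nerve of this cover of $D_\lambda$ is a cone, and the Mayer--Vietoris spectral sequence gives the result.
\end{proof}

\section{Boundedness}\label{sec:Dbounded}

The goal of this section is the following theorem.

\begin{thm}\label{thm:Dbounded}
If $n\ge4$, then $D$ is bounded.
\end{thm}

We first reduce to complexes involving a bounded number of linear orders. We then push everything into the region where many pairs of points are consecutive in all of these orders. Over that region, the generators and relations come from smaller arities.

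Fix $I$ and regard each $D[T]$ as a subposet of $D(I)$. It consists of the $(y,w)$ such that $y$ takes values in $Y[T]^n$ and $w$ lies in
\[
F_T(y)=\prod_pW(\col_p(y))^\Ca .
\]
Here $p$ runs over the pairs of inputs at each vertex of the tree $T$, and $F_T(y)$ is embedded diagonally in $F_\emptyset(y)$. Each $F_T(y)$ is empty or connected, and it shrinks as $y$ or $T$ grows.

\begin{Defi}[(Types)]
A site is \emph{small} if both its blocks are single points, and the corresponding edge is called a \emph{move}. Let $Y^\circ\subseteq Y(I)$ be the subcomplex of cubes all of whose sites are small.

A \emph{type} $\theta$ consists of a set $Q$ of at most two colours and, for each $c\in Q$, a partition $\rho_c$ of $\Ca$ into at most three clopen sets. Types are ordered by enlarging $Q$ and refining the partitions. Put
\[
Z_\theta=\prod_{c\in Q}Y(I)^{\rho_c}\times\prod_{c\notin Q}Y^\circ\;\subseteq\;(Y(I)^n)^\Ca .
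\]
A vertex of this cube complex is a list of at most $n+4$ linear orders. Let $Z_\theta[T]$ be the full subcomplex on the vertices where every member of $T$ is an interval in every order. Let $D_\theta[T]$ consist of the $(y,w)\in D[T]$ with $y\in Z_\theta$.
\end{Defi}

By Lemma~\ref{lem:Y}(2) and Thomason's theorem on the Grothendieck construction \cite{Tho79},
\[
D_\theta[T]\simeq\hocolim_{Z_\theta[T]}F_T .
\]

\begin{lem}\label{lem:types}
For every $T$, the map $\hocolim_\theta D_\theta[T]\to D[T]$ is a 1-equivalence.
\end{lem}
\begin{proof}
It suffices to work over each nonempty intersection in the standard cover. This has the form $X\times\prod_cA_c^\Ca$, where $A_c\subseteq Y(I)$ is a connected subcomplex and $X$ is the factor containing $w$. Its part of type $\theta$ is
\[
X\times\prod_{c\in Q}A_c^{\rho_c}\times\prod_{c\notin Q}A_c^\circ,
\]
where $A_c^\circ=A_c\cap Y^\circ$ is nonempty.

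Consider the poset of clopen partitions $\rho$ with at most three parts, with an extra least element adjoined. Let $B_c$ be the homotopy colimit over it of the spaces $A_c^\rho$, with $A_c^\circ$ at the extra element. The partitions already have a least element, so omitting the extra one does not change the homotopy type. Thus $B_c$ is connected, and its fundamental group is the colimit of the groups $H^\rho$, where $H=\pi_1A_c$.

The group $H^\Ca$ is generated by the elements $h_U$, for $h\in H$ and $U\subseteq\Ca$ clopen. It is presented by the relations
\[
h_Uh'_U=(hh')_U,\qquad h_{U\cup U'}=h_Uh_{U'},\qquad [h_U,h'_{U'}]=1\qquad(U\cap U'=\emptyset).
\]
Each relation holds in some $H^\rho$ with at most three parts. Hence $B_c\to A_c^\Ca$ is a 1-equivalence.

The homotopy colimit over types is the product of $X$ with the union of the subproducts of $\prod_cB_c$ in which all but at most two factors are $A_c^\circ$. Lemma~\ref{lem:products} completes the proof.
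\end{proof}

We will use the next lemma twice. With constant coefficients, it is a form of a connectivity criterion of Belk and Forrest \cite{BF}.

\begin{lem}\label{lem:ground}
Let $\cN$ be a simplicial complex, and let $F$ be a contravariant functor with connected values on its simplices, including the empty one. Suppose that each simplex $\tau$ with $|\tau|\le2$ is assigned a set of vertices $\Delta_\tau$ such that
\begin{enumerate}
\item $\tau\cup\Delta_\tau$ is a simplex, and $\Delta_\tau\subseteq\Delta_{\tau'}$ whenever $\tau'\subseteq\tau$;
\item the map $\hocolim_{\emptyset\ne\sigma\subseteq\Delta_\tau}F(\tau\cup\sigma)\to F(\tau)$ is a 1-equivalence.
\end{enumerate}
Then $\hocolim_\cN F\to F(\emptyset)$ is a 1-equivalence.
\end{lem}
\begin{proof}
Write $H=\hocolim_\cN F$, and let $H_\Delta$ be its part over the simplex $\Delta_\emptyset$. Let $H'$ be the homotopy colimit of $F(\tau\cup\sigma)$ over the pairs $(\tau,\sigma)$ with $1\le|\tau|\le2$ and $\emptyset\ne\sigma\subseteq\Delta_\tau$.

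By (2), projection to $\tau$ gives a 1-equivalence from $H'$ to the part of $H$ over the 1-skeleton. So $H'\to H$ is bijective on components and surjective on fundamental groups. The inclusions $\tau\subseteq\tau\cup\sigma\supseteq\sigma$ give a homotopy from this map to one that factors through $H_\Delta$.

By (2) for $\tau=\emptyset$, the map $H_\Delta\to F(\emptyset)$ is a 1-equivalence, so $H_\Delta$ is connected. Hence $H$ is connected and $\pi_1H_\Delta\to\pi_1H$ is onto. Its composite with $\pi_1H\to\pi_1F(\emptyset)$ is an isomorphism, so both maps are isomorphisms.
\end{proof}

\begin{nota}[(Constants)]
Fix a type $\theta$ and write $Z=Z_\theta$. Put
\[
m=n+4,\quad r=8m+17,\quad q=6r+15,\quad d=2q+24m,\quad R=q+r+12m,
\]
and assume that $|I|\ge R\big((d+1)^m+1\big)$. This bound depends only on $n$.
\end{nota}

\begin{Defi}[(Twins and marks)]
Let $x$ be a vertex of $Z$. A \emph{twin} of $x$ is a pair of points that are consecutive in all the orders of $x$. We call $x$ \emph{rich} if it has $r$ pairwise disjoint twins, and we fix $r$ such twins for each rich vertex. Let $Z^r$ and $Z^r[T]$ be the full subcomplexes of $Z$ and $Z[T]$ on the rich vertices.

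An interval in one of the orders of $x$ \emph{marks} its two end points and their two outside neighbours. A site marks the points marked by its blocks, of which there are at most six. If $x\in Z[T]$, then $T$ marks the points marked by its members in any of the orders, of which there are at most $4m|T|$.
\end{Defi}

Two consecutive points that are not marked by an interval are both inside it or both outside it. In particular, a pair of consecutive points not marked by a site in the same order is a small site compatible with it, and remains consecutive after the exchange.

\begin{lem}\label{lem:morse}
If $n\ge4$ and $|T|\le3$, then $\hocolim_{Z^r[T]}F_T\to\hocolim_{Z[T]}F_T$ is a 1-equivalence.
\end{lem}
\begin{proof}
\emph{The height function.} Partition $I$ into \emph{clusters} $J_1,\dots,J_R$, each with more than $(d+1)^m$ points. For a vertex $x$, let $f(x)$ count, over all its orders, the pairs in which a point of $J_j$ precedes a point of $J_i$ with $i<j$. Such a pair is a \emph{descent} if its points are consecutive.

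A move is \emph{internal} to a cluster $J$ if it exchanges two points of $J$. Let $h_J(x)$ be the least number of moves internal to $J$ needed to produce a twin inside $J$, and let it be $0$ if this is impossible. It depends only on the \emph{pieces} of $J$. These are the maximal intervals contained in $J$, in each of the orders, regarded as ordered strings. The \emph{height} of $x$ is the pair $(f(x),\sum_Jh_J(x))$, ordered lexicographically.

\emph{Descending moves.} Let $x\in Z[T]$ be a vertex that is not rich. We choose a set $\Delta$ of $q$ moves at $x$ that lower the height, involve pairwise disjoint pairs of points, and avoid the points marked by $T$. There are two cases.
\begin{enumerate}
\item[(a)] Some order has more than $d$ descents. At most $24m$ of these contain a point marked by $T$. Among the rest we choose $q$ disjoint ones. Each of them lowers $f$.
\item[(b)] Every order has at most $d$ descents. Then every cluster has at most $d+1$ pieces in each order. By the pigeonhole principle, each cluster has two points that share a piece in every order, and internal moves can make them a twin. Fewer than $r$ clusters contain a twin, and at most $12m$ contain a point marked by $T$. In $q$ of the remaining clusters $J$ we choose one internal move that lowers $h_J$. Such a move changes neither $f$ nor the pieces of any other cluster.
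\end{enumerate}
The two points of a move in $\Delta$ belong to the same members of $T$. So the move is an edge of $Z[T]$, and its pair of points indexes one factor of $F_T$.

\emph{Attaching a vertex.} Starting from $Z^r[T]$, add the remaining vertices in order of nondecreasing height, always taking full subcomplexes. At the step for $x$, call a vertex \emph{old} if it is rich or has already been added. If $F_T(x)$ is empty, then nothing changes, so assume that it is not.

Let $\cN$ be the subcomplex of the link of $x$ given by the cubes $\tau$ whose other vertices are old and for which $F_T(\tau)\ne\emptyset$. The empty simplex corresponds to $x$ itself. Realize the homotopy colimit as the union of the spaces $y\times F_T(y)$. Pushing radially away from $x$ shows that this step is a homotopy pushout along
\[
\hocolim_\cN F_T\longrightarrow F_T(x).
\]
It suffices to show that this is a 1-equivalence, and we do so using Lemma~\ref{lem:ground}.

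Let $\tau\in\cN$ have at most two sites. Form $\Delta_\tau$ by discarding from $\Delta$
\begin{itemize}
\item the moves that involve a point marked by a site of $\tau$, and in case (b) the moves whose cluster contains such a point;
\item the moves that involve one of the chosen twins of a rich vertex of $\tau$.
\end{itemize}
The cube $\tau$ has at most three rich vertices, so $|\Delta_\tau|\ge q-12-6r=3$. These sets decrease as $\tau$ grows, and $\tau\cup\Delta_\tau$ spans a cube of $Z[T]$.

Consider the vertex obtained from a vertex $x'$ of $\tau$ by a nonempty set of moves in $\Delta_\tau$. If $x'$ is rich, then the new vertex has the same chosen twins and is rich. Otherwise the height of $x'$ is at most that of $x$, and the moves lower the height at $x'$ as well. In case (a) this is because they are still descents at $x'$. In case (b) it is because their clusters have the same pieces at $x'$ as at $x$. In either event the new vertex is old.

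For $\sigma\subseteq\Delta_\tau$, the space $F_T(\tau\cup\sigma)$ differs from $F_T(\tau)$ in one factor for each move in $\sigma$. If the move exchanges the pair $p$ in an order of colour $c$, then $c$ is removed from $\col_p$. A colour outside $Q$ has just one order, and the sites of $\tau$ in that order are small and do not involve $p$. Therefore
\begin{equation}\label{eq:colours}
\col_p(\tau\cup\sigma)\supseteq\{1,\dots,n\}\setminus(Q\cup\{c\}),
\end{equation}
and this set is nonempty because $n\ge4$. So $\tau\cup\Delta_\tau\in\cN$, which proves condition (1) of Lemma~\ref{lem:ground}.

The homotopy colimit in condition (2) is the union of the subproducts of $F_T(\tau)$ in which at least one of $|\Delta_\tau|\ge3$ connected factors is replaced by a given nonempty subspace. So condition (2) follows from Lemma~\ref{lem:products}.
\end{proof}

\begin{lem}\label{lem:twins}
Let $y$ be a cube of $Z^r$ of dimension at most two, and let $\cN$ be the simplicial complex of nested families $T$ with $y\in Z[T]$. Then $\hocolim_{T\in\cN}F_T(y)\to F_\emptyset(y)$ is a 1-equivalence.
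\end{lem}
\begin{proof}
If $F_\emptyset(y)$ is empty there is nothing to prove, and otherwise every $F_T(y)$ is connected. Fix a vertex $x$ of $y$. For $T\in\cN$ with $|T|\le2$, let $\Delta_T$ be the set of chosen twins of $x$ containing no point marked by $T$ or by a site of $y$. Then $|\Delta_T|\ge r-12-8m=5$. These twins are intervals at every vertex of $y$, and each is a pair of leaves at one vertex of the tree $T$. So condition (1) of Lemma~\ref{lem:ground} holds, and we check condition (2).

Base the factor of $F_T(y)$ indexed by $p$ at the constant function whose value is the least colour in $\col_p(y)$. This base point lies in every $F_{T\cup\sigma}(y)$. Write
\[
\Gamma=\pi_1F_T(y)=\prod_p\Gamma_p .
\]
For $\sigma\subseteq\Delta_T$, the group $\Gamma^\sigma=\pi_1F_{T\cup\sigma}(y)$ is the subgroup defined by the equations $g_{au}=g_{bu}$. Here $\{a,b\}\in\sigma$, and $u$ is another input at the same vertex of $T$. The nonempty subsets of $\Delta_T$ form a contractible poset. So we must show that the colimit $\hat\Gamma$ of the $\Gamma^\sigma$, for $\sigma\ne\emptyset$, maps isomorphically to $\Gamma$.

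A factor $\Gamma_p$ lies in $\Gamma^{\{t\}}$ for each twin $t\in\Delta_T$ disjoint from $p$. The resulting map $\Gamma_p\to\hat\Gamma$ does not depend on $t$, because two choices agree on $\Gamma^{\{t,t'\}}$. Since there are at least five twins, any two factors lie in a common $\Gamma^{\{t\}}$, so their images commute. This defines a section $s\colon\Gamma\to\hat\Gamma$.

The group $\Gamma^{\{t\}}$, with $t=\{a,b\}$, is generated by certain factors $\Gamma_p$ and by the diagonal subgroups of the products $\Gamma_{au}\times\Gamma_{bu}$. Each generator lies in $\Gamma^{\{t,t'\}}$ for a twin $t'\neq t$ disjoint from the inputs it involves. Inside $\Gamma^{\{t'\}}$ it is a product of elements of factors $\Gamma_p$ with $p$ disjoint from $t'$. So it lies in the image of $s$. Hence $s$ is onto, and is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dbounded}]
For each type $\theta$, consider the square
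\[
\begin{tikzcd}
\displaystyle\hocolim_{T\ne\emptyset}\ \hocolim_{Z^r[T]}F_T\ar[r]\ar[d] & \displaystyle\hocolim_{T\ne\emptyset}D_\theta[T]\ar[d]\\
\displaystyle\hocolim_{Z^r}F_\emptyset\ar[r] & D_\theta[\emptyset].
\end{tikzcd}
\]
The horizontal maps are 1-equivalences by Lemma~\ref{lem:morse}, since by Convention~\ref{conv:cells} only the families with $|T|\le3$ matter. After interchanging the two homotopy colimits, the left map is a 1-equivalence by Lemma~\ref{lem:twins} and Convention~\ref{conv:cells}. So the right map is a 1-equivalence.

The right map is natural in $\theta$. Taking the homotopy colimit over $\theta$ and applying Lemma~\ref{lem:types} shows that $\partial D(I)\to D(I)$ is a 1-equivalence.
\end{proof}

\section{Iterated Loop Spaces}\label{sec:loops}

We now assemble the results of the two Parts.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K=D\orb V$. By Theorem~\ref{thm:orbits}, together with Propositions~\ref{prop:Dasph} and~\ref{prop:Dacyclic} and Theorem~\ref{thm:Dbounded}, the operad $K$ is aspherical and bounded, its fundamental groups are finitely presented, and $K\to\cP$ is acyclic. It is connected and $\Sigma$-free because $\cP$ is, and it receives the map $\Ass\to D\to K$.

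Proposition~\ref{prop:dictionary} produces an action operad $\Lambda_n$, which is finitely presented by Theorem~\ref{thm:criterion}. With Proposition~\ref{prop:P} we obtain the chain
\begin{equation}\label{eq:chain}
\G_{\Lambda_n}\xrightarrow{\ \simeq\ }\Pi_1K\xleftarrow{\ \simeq\ }K\xrightarrow{\text{acyclic}}\cP\xleftarrow{\ \simeq\ }U\xrightarrow{\ \simeq\ }\mathcal{C}_n
\end{equation}
of $\Sigma$-free operads. Dividing by $\Sigma_k$ gives an acyclic map from $B\Lambda_n(k)$ to $\Conf_k(\mathbb{R}^n)/\Sigma_k$, whose fundamental group is $\Sigma_k$. This identifies the plus construction.
\end{proof}

For algebras over a connected operad, a map becomes a weak equivalence after group completion exactly when it induces an isomorphism on the localized Pontryagin rings $H_*(X)[\pi_0X^{-1}]$. This is the group completion theorem, and we use it as the description of the maps to be inverted.

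\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Fiedorowicz, Stelzer and Vogt \cite{FSV} prove that, for every $\Sigma$-free operad in categories, the classifying space functor is an equivalence between algebras in categories and algebras in spaces, after inverting weak homotopy equivalences. We apply this to $\G_{\Lambda_n}$.

Let $O\to O'$ be one of the maps in \eqref{eq:chain}. For any space $X$, the map
\[
O(k)\times_{\Sigma_k}X^k\longrightarrow O'(k)\times_{\Sigma_k}X^k
\]
has the same homotopy fibres as $O(k)\to O'(k)$, so it is a homology isomorphism. For an $O$-algebra $X$, May's bar construction therefore gives natural homology isomorphisms of $O$-algebras
\[
X\longleftarrow B(O,O,X)\longrightarrow B(O',O,X).
\]
If $X$ is an $O'$-algebra, it follows that the $O'$-algebra map $B(O',O,X)\to X$ is a homology isomorphism too. So restriction from $O'$-algebras to $O$-algebras is an equivalence after inverting homology isomorphisms. It is then also an equivalence after inverting the larger class of maps described above.

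This identifies the localized category of $\Lambda_n$-monoidal categories with the localized category of $\mathcal{C}_n$-algebras. The latter is the homotopy category of $n$-fold loop spaces, by the recognition principle and the group completion theorem \cite{May,Segal,CLM}.

(2) For a $\Sigma$-free operad $O$ with a single nullary operation, let $OX$ be the free $O$-algebra on the pointed space $X$. For $O=\G_{\Lambda_n}$ this is the space in the statement. It is filtered with quotients $O(k)_+\wedge_{\Sigma_k}X^{\wedge k}$, so every map in \eqref{eq:chain} induces a homology isomorphism on these free algebras. When $X$ is connected they are connected $H$-spaces, so the maps are weak equivalences. Finally, $\mathcal{C}_nX\simeq\Omega^n\Sigma^nX$ by May's approximation theorem \cite{May}.
\end{proof}

\begin{rem}[(The size of the presentation)]
By \cite[Section 15]{CG}, a $\Lambda_n$-monoidal category is a strict monoidal category with finitely many natural isomorphisms satisfying finitely many equations. The proof bounds their arity by $R((d+1)^m+1)$. We have not tried to optimize this bound, and the presentation it yields is far too large to write out.
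\end{rem}

\begin{rem}[(The case $n=3$)]\label{rem:three}
The hypothesis $n\ge4$ is used only in \eqref{eq:colours}. When $n=3$, both colours of $Q$ can be unavailable on all pairs between two large sets, and the interleaving of those sets in the third order then cannot be changed. We do not know whether a finitely presented action operad models 3-fold loop spaces.
\end{rem}

\end{document}
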